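\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\Yreg}{Y_{reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ch}{Ch}

\title{CD meets CAT via volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovitch and Ketterer proved that an upper curvature bound $\kappa$ on a noncollapsed $CD(K,n)$ space, $n\ge2$, forces $K\le(n-1)\kappa$ and the lower Alexandrov bound $K-(n-2)\kappa$. We give a short proof by volume comparison. It uses no $RCD$ theory and also works under the measure contraction property $MCP(K,n)$.
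\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold of dimension $n\ge2$ each Ricci curvature is a sum of $n-1$ sectional curvatures. If the sum is at least $K$ and no term exceeds $\kappa$, then $K\le(n-1)\kappa$ and no term is smaller than $K-(n-2)\kappa$. Kapovitch and Ketterer proved that this remains true when the curvature bounds are synthetic. We give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{thm:main}
Let $n\ge2$ be an integer. Suppose that the metric measure space $(X,d,\Hn)$ is $CBA(\kappa)$ and satisfies $CD(K,n)$. Then $K\le(n-1)\kappa$, the space $(X,d)$ is an Alexandrov space of curvature $\ge K-(n-2)\kappa$, and $(X,d,\Hn)$ is infinitesimally Hilbertian.
\end{theorem}

As in \cite{KK}, metric measure spaces are complete and separable, and their measures are locally finite and have full support. Geodesics are not assumed to be extendible, so $X$ may have boundary.

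We use the curvature-dimension condition only to contract sets towards a point. The same proof therefore gives the following.

\begin{theorem}\label{thm:mcp}
Theorem~\ref{thm:main} remains true if $CD(K,n)$ is replaced by the measure contraction property $MCP(K,n)$ of Ohta \cite{Ohta}.
\end{theorem}

Let us recall what was known. The proof in \cite{KK} first obtains infinitesimal Hilbertianity from a splitting theorem and Cheeger's differentiation theorem. It then shows, by induction on $n$, that the regular set is a convex topological manifold. This uses the structure theory of noncollapsed $RCD$ spaces and the Cheeger--Colding--Reifenberg theorem. Finally it bounds the Hessians of distance functions by means of Gigli's second order calculus, Han's identity $\Delta=\operatorname{tr}\operatorname{Hess}$ and the Gigli--Tamanini second variation formula.

The first of these steps is carried out in \cite{KK} for general reference measures. We neither use nor reprove that more general result, which has since been extended to all Radon measures on $CBA$ spaces \cite{DGPS}. The second step was generalized in \cite{KK19,KKK}. We know of no earlier proof of the lower curvature bound, for general $K$ and $\kappa$, that avoids the third.

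The work closest to ours is that of Fujioka and Tashiro \cite{FT} on Busemann spaces with noncollapsed $MCP$. They prove that the regular set is convex and that exponential maps at regular points are almost isometries. Their rigidity theorem \cite[Theorem 1.3]{FT} yields the case $K=\kappa=0$ of Theorem~\ref{thm:mcp}. Their arguments rely on a rigidity theorem of Andreev, a structure theorem of Magnabosco--Mondino--Rossi and the continuity of tangent cones from \cite{KKK}. None of the results mentioned in the last two paragraphs is used below.

Our proof is modelled on the following Riemannian argument. Let $\rho=|v|$ be small, and let $a_1,\dots,a_{n-1}$ be the singular values of $d_v\exp_p$ on $v^\perp$. The comparison theorems of Rauch and Bishop give
\[
a_i\ge\frac{\sin_\kappa\rho}{\rho},
\qquad
a_1\cdots a_{n-1}\le\Big(\frac{\sin_{K/(n-1)}\rho}{\rho}\Big)^{n-1}.
\]
Dividing, we get
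\[
a_i\le 1-\frac{K-(n-2)\kappa}{6}\,\rho^2+O(\rho^4).
\]
Hence for every $k<K-(n-2)\kappa$ the map $\exp_p$ is $1$-Lipschitz on a small ball of the model space of curvature $k$. This is Toponogov's hinge comparison at $p$.

This argument needs only first derivatives of $\exp_p$, and only almost everywhere. By Kirchheim's version of Rademacher's theorem it applies in a metric space as soon as $\exp_p$ is a bi-Lipschitz chart. We produce such charts, at all points of a dense convex set, by comparing volumes of balls. Petrunin's globalization theorem then finishes the proof, as it does in \cite{KK}. Apart from these two theorems we use only standard facts, which are listed in Section~\ref{sec:prelim}.

Several of the ideas come from earlier work. Playing the $CAT$ contraction against the Brunn--Minkowski inequality to control the density, and deducing convexity of the regular set, is due to \cite[Section 5]{KK}. Lemma~\ref{lem:monotone} is in the spirit of the proofs that the density is constant in \cite[Section 6.1]{KKK} and \cite{Han}. Estimating a distance by the volume of a union of two balls is a device from Lipschitz-volume rigidity \cite{Li,LW}; compare also the proof of non-branching in \cite[Section 6]{KK}. Kirchheim's theorem is used in the same subject, for instance in \cite{LPQ}. Lemma~\ref{lem:flat} and Proposition~\ref{prop:exp} have counterparts for Busemann spaces in \cite[Theorems 1.1 and 7.1]{FT}.

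The sections are arranged as follows.

In Section~\ref{sec:prelim} we collect the background and reduce to a small ball.

In Section~\ref{sec:density} we show that the points of maximal density form a convex set of full measure.

In Section~\ref{sec:tangent} we show that tangent cones at these points are Euclidean, and in Section~\ref{sec:exp} we construct the exponential charts.

In Section~\ref{sec:alex} we run the Riemannian argument above, and in Section~\ref{sec:hilbert} we read off infinitesimal Hilbertianity from the charts.

\section{Preliminaries}\label{sec:prelim}

Geodesics are minimizing and have constant speed. Open and closed balls are denoted by $B_r(x)$ and $\bar B_r(x)$. We write $\vol$ for Lebesgue measure and $\omega_n$ for the volume of the unit ball in $\R^n$, and we normalize $\Hn$ so that $\Hn=\vol$ on $\R^n$. Throughout,
\[
h=\frac{K}{n-1}.
\]

\subsection{Curvature bounds in the sense of Alexandrov}\label{ss:alex}

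Let $\Sp^n_a$ be the simply connected space form of curvature $a$, and let $\pi_a\in(0,\infty]$ be its diameter. Let $\sin_a$ solve $u''+au=0$ with $u(0)=0$, $u'(0)=1$. Put
\begin{equation}\label{eq:taylor}
s_a(\rho)=\frac{\sin_a\rho}{\rho}=1-\frac a6\rho^2+O(\rho^4),\qquad s_a(0)=1.
\end{equation}
For $\delta<\pi_a/2$, normal coordinates identify a convex ball in $\Sp^n_a$ with $B_\delta(0)\subset\R^n$. We write $g_a$ and $d_a$ for the resulting metric tensor and distance on $B_\delta(0)$. At a point $v\ne0$, the vector $\partial_\rho=v/|v|$ has $g_a$-length one and is $g_a$-orthogonal to $v^\perp$. On $v^\perp$ the form $g_a$ is $s_a(|v|)^2$ times the Euclidean one.

Consider a $CAT(\kappa)$ space, of diameter $<\pi_\kappa/2$ if $\kappa>0$. We use the following facts from \cite[Chapters II.1 and II.3]{BH}.
\begin{itemize}
\item Geodesics are unique and depend continuously on their endpoints. We denote by $\Phi^p_t(x)$ the point of $[px]$ at distance $t\,d(p,x)$ from $p$.
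\item The angle $\angle xpy$ is the limit, as $t\to0$, of the Euclidean comparison angle at $p$ of the triple $\Phi^p_t(x),p,\Phi^p_t(y)$.
\item (Hinge comparison.) The distance $d(x,y)$ is at least the third side of the triangle in $\Sp^2_\kappa$ with sides $d(p,x)$, $d(p,y)$ and included angle $\angle xpy$.
\end{itemize}
A complete geodesic space is $CBA(\kappa)$ if it is locally $CAT(\kappa)$. In that case all sufficiently small closed balls around a given point are convex and $CAT(\kappa)$.

Let $\tilde\angle_k$ denote the comparison angle in $\Sp^2_k$. A quadruple $(p;x_1,x_2,x_3)$ satisfies \emph{$k$-comparison} if
\[
\tilde\angle_k x_1px_2+\tilde\angle_k x_2px_3+\tilde\angle_k x_3px_1\le2\pi
\]
or one of these angles is undefined. A complete length space is an Alexandrov space of curvature $\ge k$ if all quadruples satisfy $k$-comparison. For geodesic spaces this is equivalent to the usual triangle comparison \cite{BGP}.

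\begin{theorem}[Petrunin \cite{Pet}]\label{thm:petrunin}
Suppose that each point of a geodesic space has a neighbourhood in which all quadruples satisfy $k$-comparison. Then the completion of the space is an Alexandrov space of curvature $\ge k$.
\end{theorem}

\subsection{Curvature-dimension condition and measure contraction}

For $0<t\le1$ and $0\le\rho<\pi_h$ let
\[
J_t(\rho)=t^n\Big(\frac{s_h(t\rho)}{s_h(\rho)}\Big)^{n-1}.
\]
This is the $n$-th power of the distortion coefficient $\tau^{(t)}_{K,n}(\rho)$.

We need two properties of a $CD(K,n)$ space $(X,d,m)$; see \cite[Proposition 2.1 and Corollary 2.4]{Sturm}. First, $X$ is proper. Second, let $A_0,A_1$ be compact sets of positive measure with $\diam(A_0\cup A_1)<\pi_h$. Let $A_t$ consist of the points $\gamma(t)$ of all geodesics $\gamma\colon[0,1]\to X$ from $A_0$ to $A_1$. Then the Brunn--Minkowski inequality, with one term dropped, gives
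\begin{equation}\label{eq:BM}
m(A_t)\ge\min_{q\in A_0,\;x\in A_1}J_t(d(q,x))\cdot m(A_1).
\end{equation}

\begin{lemma}\label{lem:local}
Let $X$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:mcp}. Let $Y$ be a sufficiently small closed ball around a given point, and let $m=\Hn|_Y$. Then $Y$ is a compact $CAT(\kappa)$ space of diameter $D<\frac12\min\{\pi_\kappa,\pi_h\}$, the measure $m$ is finite with support $Y$, and
\begin{equation}\label{eq:mcp}
m(\Phi^p_t(A))\ge\min_{x\in A}J_t(d(p,x))\cdot m(A)
\end{equation}
for all $p\in Y$, $0<t\le1$ and nonempty compact $A\subset Y$.
\end{lemma}

\begin{proof}
The space $X$ is proper in both cases (see \cite{Ohta} for $MCP$), and $Y$ is convex and is the closure of an open ball. So only \eqref{eq:mcp} needs proof, and we may assume $m(A)>0$.

Under $CD(K,n)$ apply \eqref{eq:BM} with $A_0=\bar B_\eps(p)\cap Y$ and $A_1=A$. As $\eps\downarrow0$ the compact sets $A_t$ decrease to $\Phi^p_t(A)$, and \eqref{eq:mcp} follows.

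Under $MCP(K,n)$, since geodesics in $Y$ are unique, \cite[Definition 2.1]{Ohta} directly gives $m(\Phi^p_t(A))\ge\int_AJ_t(d(p,x))\,dm(x)$.
\end{proof}

\subsection{Measured Gromov--Hausdorff convergence}\label{ss:GH}

Let $(Z_i,d_i,\mu_i,o_i)$ be pointed proper geodesic metric measure spaces. Suppose that $\mu_i(B_1(o_i))$ is bounded away from $0$ and $\infty$, and that for each $S$ the measures are doubling at scales $\le S$, uniformly in $i$. By Gromov's compactness theorem a subsequence converges to a proper geodesic space $(Z,d,\mu,o)$; see \cite[Chapter 27]{Vil} and \cite{GMS}. We may regard all these spaces as subsets of one proper metric space, in which $o_i\to o$, $Z_i\to Z$ in the local Hausdorff sense, and $\mu_i\to\mu$ weakly. Weak convergence has the following standard consequences.
\begin{itemize}
\item[(W1)] If compact sets $A_i\subset Z_i$ converge to a compact set $A\subset Z$ in the Hausdorff distance, then $\limsup\mu_i(A_i)\le\mu(A)$.
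\item[(W2)] Every nonempty compact $A\subset Z$ is such a limit with $\mu_i(A_i)\to\mu(A)$. (Intersect $Z_i$ with the closed $\eps_i$-neighbourhood of $A$, where $\eps_i\to0$ slowly.)
\item[(W3)] If $z_i\to z$, then
\[
\mu(B_r(z))\le\liminf\mu_i(B_r(z_i))\le\limsup\mu_i(B_r(z_i))\le\mu(\bar B_r(z)).
\]
\end{itemize}
If $Z_i$ is $CAT(\kappa_i)$ and $\kappa_i\to0$, then $Z$ is $CAT(0)$ \cite[Theorem II.3.9]{BH}.

\subsection{Hausdorff measure and metric differentials}

If $Y$ is any metric space with $\Hn(Y)<\infty$, then by \cite[2.10.19]{Fed}
\begin{equation}\label{eq:federer}
\limsup_{r\to0}\frac{\Hn(B_r(x))}{\omega_nr^n}\le1\quad\text{for $\Hn$-a.e. }x\in Y.
\end{equation}

\begin{theorem}[{Kirchheim \cite[Theorems 2 and 7]{Kir}}]\label{thm:kirchheim}
Let $E$ be a Lipschitz map from an open set $U\subset\R^n$ to a metric space. For almost every $v\in U$ there is a seminorm $N_v$ on $\R^n$, the metric differential, such that
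\[
d(E(v+u),E(v+u'))=N_v(u-u')+o(|u|+|u'|).
\]
If $E$ is injective, then for every compact $A\subset U$
\[
\Hn(E(A))=\int_A\frac{\omega_n}{\vol\{N_v\le1\}}\,dv.
\]
\end{theorem}

When $N_v$ is the norm of an inner product $g$, the integrand equals $\sqrt{\det g}$.

\section{The density function}\label{sec:density}

From now on $(Y,d,m)$ is as in Lemma~\ref{lem:local}, and balls are taken in $Y$.

\begin{lemma}\label{lem:contract}
There is $C\ge0$ such that for all $p\in Y$, $\ell>0$ and $0<t\le1$:
\begin{itemize}
\item[(i)] $\Phi^p_t$ is $te^{C\ell^2}$-Lipschitz on $\bar B_\ell(p)$;
\item[(ii)] $m(\Phi^p_t(A))\ge t^ne^{-C\ell^2}m(A)$ for every compact or open $A\subset\bar B_\ell(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} we can choose $C\ge0$ so that for $0\le\rho\le D$ and $0<t\le1$
\[
s_\kappa(t\rho)/s_\kappa(\rho)\le e^{C\rho^2},\qquad J_t(\rho)\ge t^ne^{-C\rho^2}.
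\]
In $\Sp^2_\kappa$, at distance $\rho$ from the centre, the differential of the $t$-contraction has singular values $t$ and $ts_\kappa(t\rho)/s_\kappa(\rho)$. Balls of radius $\le D$ in $\Sp^2_\kappa$ are convex, so (i) holds for these balls. The $CAT(\kappa)$ inequality transfers it to $Y$. Part (ii) follows from \eqref{eq:mcp} for compact sets, and by exhaustion for open sets.
\end{proof}

Put $\theta_r(x)=m(B_r(x))/(\omega_nr^n)$. Since $\Phi^x_{s/r}(B_r(x))\subset B_s(x)$, part (ii) gives the Bishop--Gromov inequality
\begin{equation}\label{eq:BG}
\theta_s(x)\ge e^{-Cr^2}\theta_r(x)\qquad\text{for }0<s\le r.
\end{equation}
Hence the \emph{density} $\theta(x)=\lim_{r\to0}\theta_r(x)\in(0,\infty]$ exists at every point.

\begin{lemma}\label{lem:monotone}
If $z$ is an interior point of a geodesic $[xy]$, then $\theta(z)\ge\theta(y)$.
\end{lemma}

\begin{proof}
Take $p\in[xz]$ with $p\ne z$, so that $z=\Phi^p_t(y)$ for some $t\in(0,1)$. Given $r>0$, let $\ell=d(p,y)+r$ and $r'=te^{C\ell^2}r$. By Lemma~\ref{lem:contract} the map $\Phi^p_t$ sends $B_r(y)$ into $B_{r'}(z)$, and
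\[
\theta_{r'}(z)\ge e^{-(n+1)C\ell^2}\theta_r(y).
\]
The powers of $t$ have cancelled. Letting $r\to0$ and then $p\to z$, we get
\[
\theta(z)\ge e^{-(n+1)C\,d(z,y)^2}\theta(y).
\]
Now divide $[zy]$ into $N$ equal parts and apply this estimate to each pair of consecutive division points. This gives $\theta(z)\ge e^{-(n+1)C\,d(z,y)^2/N}\theta(y)$. Let $N\to\infty$.
\end{proof}

Let $\Theta=\sup_Y\theta$. We call $x$ \emph{regular} if $\theta(x)=\Theta$, and denote the set of regular points by $\Yreg$.

\begin{proposition}\label{prop:regular}
We have $0<\Theta\le1$. The set $\Yreg$ is convex and has full measure. In particular it is dense.
\end{proposition}

\begin{proof}
Fix $y\in Y$. For $0<t<1$, every point of $\Phi^y_t(Y)$ other than $y$ is an interior point of a geodesic ending at $y$. So $\theta\ge\theta(y)$ on $\Phi^y_t(Y)$ by Lemma~\ref{lem:monotone}. By \eqref{eq:mcp}, $m(\Phi^y_t(Y))\to m(Y)$ as $t\to1$. Therefore
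\[
\theta\ge\theta(y)\quad\text{almost everywhere.}
\]
Together with \eqref{eq:federer} this gives $\theta(y)\le1$, and so $\Theta\le1$. Applying the displayed inequality to a sequence $y_i$ with $\theta(y_i)\to\Theta$, we get $\theta=\Theta$ almost everywhere. Convexity is immediate from Lemma~\ref{lem:monotone}.
\end{proof}

It is convenient to work with the measure
\[
\nu=m/\Theta\ge m.
\]
It also satisfies \eqref{eq:mcp} and Lemma~\ref{lem:contract}(ii), and it has density one at regular points. Letting $s\to0$ in \eqref{eq:BG} gives
\begin{equation}\label{eq:upper}
\nu(B_r(x))\le e^{Cr^2}\omega_nr^n\qquad\text{for all }x\in Y,\ r>0.
\end{equation}
Near a regular point $p_0$ there is a matching lower bound: for every $\lambda>1$ there is $\eps>0$ such that
\begin{equation}\label{eq:lower}
\nu(B_r(x))\ge\lambda^{-1}\omega_nr^n\qquad\text{for all }x\in B_\eps(p_0),\ 0<r\le\eps.
\end{equation}
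Indeed, choose $r_0$ with $e^{-Cr_0^2}\theta_{r_0}(p_0)>\Theta/\lambda$. The function $\theta_{r_0}$ is lower semicontinuous by Fatou's lemma, so the same inequality holds at all $x$ near $p_0$. Now apply \eqref{eq:BG}.

\section{Tangent cones at regular points}\label{sec:tangent}

The following observation turns volume estimates into distance estimates.

\begin{lemma}\label{lem:twoballs}
Let $Z$ be a geodesic space with a Borel measure $\mu$ such that $\mu(B_r(z))=\omega_nr^n$ for all $z$ and $r$. If $\eta\ge0$ and
\[
\mu(B_r(a)\cup B_r(b))\ge(2-\eta^n)\,\omega_nr^n,
\]
then $d(a,b)\ge2(1-\eta)r$.
\end{lemma}

\begin{proof}
Otherwise $s=r-d(a,b)/2$ is larger than $\eta r$. The ball of radius $s$ around a midpoint of $a$ and $b$ lies in both balls. Their union then has measure at most $\omega_n(2r^n-s^n)<(2-\eta^n)\omega_nr^n$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $Z$ be a proper $CAT(0)$ space with a Borel measure $\mu$. Suppose that
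\begin{equation}\label{eq:flat}
\mu(B_r(z))=\omega_nr^n\qquad\text{and}\qquad\mu(\Phi^z_t(A))\ge t^n\mu(A)
\end{equation}
for all $z\in Z$, $r>0$, $0<t\le1$ and compact $A\subset Z$. Then $(Z,d,\mu)$ is isomorphic to Euclidean $\R^n$ with Lebesgue measure.
\end{lemma}

\begin{proof}
\textbf{1.} \emph{Each $\Phi=\Phi^z_t$ multiplies distances by $t$ and is onto.}
The map $\Phi$ is $t$-Lipschitz because $Z$ is $CAT(0)$. By exhaustion, the inequality in \eqref{eq:flat} also holds for open sets. Let $d(x,y)=2r>0$. The balls $B_r(x)$ and $B_r(y)$ are disjoint, so the image of their union has measure at least $2\omega_n(tr)^n$. This image lies in $B_{tr}(\Phi x)\cup B_{tr}(\Phi y)$. Lemma~\ref{lem:twoballs} with $\eta=0$ gives $d(\Phi x,\Phi y)\ge t\,d(x,y)$, and hence equality.

Next, $\Phi(\bar B_r(z))$ is a compact subset of $\bar B_{tr}(z)$ of full measure. Its complement in $B_{tr}(z)$ is open and null, hence empty. As $r$ is arbitrary, $\Phi$ is onto.

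\smallskip
\textbf{2.} \emph{$Z$ is an inner product space.}
By Step 1 every angle in $Z$ equals its Euclidean comparison angle. So for a unit speed geodesic $\gamma$ and a point $y$, the law of cosines shows that $d(\gamma(s),y)^2-s^2$ is an affine function of $s$. Fix $o\in Z$ and put
\[
\langle x,y\rangle=\tfrac12\big(d(o,x)^2+d(o,y)^2-d(x,y)^2\big).
\]
This expression is symmetric, is affine along geodesics in each variable, and satisfies
\begin{equation}\label{eq:polar}
d(x,y)^2=\langle x,x\rangle-2\langle x,y\rangle+\langle y,y\rangle.
\end{equation}
Thus $x\mapsto\langle x,\cdot\rangle$ is an injection of $Z$ into the vector space of functions on $Z$. It sends $o$ to $0$ and geodesics to affinely parametrized segments. Its image $V$ is therefore convex and contains $0$. Since all the maps $\Phi^z_{1/2}$ are onto, $2b-a\in V$ whenever $a,b\in V$. Hence $V$ is a linear subspace.

On $V$ the function $\langle\cdot,y\rangle$ is evaluation at $y$, which is linear. By symmetry and \eqref{eq:polar}, $\langle\cdot,\cdot\rangle$ is an inner product on $V$ inducing $d$. As $Z$ is proper, it is isometric to some $\R^j$.

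\smallskip
\textbf{3.} For a cube $Q\subset\R^j$, Fubini's theorem gives
\[
\omega_jr^j\mu(Q)=\int_{\R^j}\mu(Q\cap B_r(y))\,dy=\omega_nr^n(\vol Q+o(1))\quad\text{as }r\to0.
\]
Since $0<\mu(Q)<\infty$, it follows that $j=n$ and $\mu=\vol$.
\end{proof}

\begin{proposition}\label{prop:tangent}
Let $p\in\Yreg$ and $t_i\downarrow0$. Then a subsequence of
\[
Y_i=(Y,\ d/t_i,\ t_i^{-n}\nu,\ p)
\]
converges to Euclidean $\R^n$ with Lebesgue measure and base point $0$.
\end{proposition}

\begin{proof}
By \eqref{eq:BG} and Section~\ref{ss:GH}, a subsequence converges to a proper $CAT(0)$ space $(Z,d,\mu,o)$. We check \eqref{eq:flat}.

Let $z\in Z$ and let $A\subset Z$ be compact and nonempty. Choose $z_i\to z$, and choose $A_i\to A$ as in (W2). Geodesics in $Z$ are unique, so $\Phi^{z_i}_t(A_i)\to\Phi^z_t(A)$. Lemma~\ref{lem:contract}(ii) applies to $A_i$ with $\ell=O(t_i)$, and (W1) gives $\mu(\Phi^z_t(A))\ge t^n\mu(A)$.

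By \eqref{eq:upper} and (W3) we have $\mu(B_r(z))\le\omega_nr^n$ for all $z$ and $r$. Equality holds for $z=o$, by (W3) and because $\nu$ has density one at $p$. For general $z$, contracting a large ball $B_S(z)$ towards $z$ gives
\[
\mu(B_r(z))\ge(r/S)^n\mu(B_S(z))\ge(r/S)^n\,\omega_n\,(S-d(o,z))^n.
\]
Letting $S\to\infty$ we obtain $\mu(B_r(z))=\omega_nr^n$. Now apply Lemma~\ref{lem:flat}.
\end{proof}

\section{The exponential map}\label{sec:exp}

Let $p\in\Yreg$ and let $Y_i\to\R^n$ be as in Proposition~\ref{prop:tangent}. By Lemma~\ref{lem:contract}(i) the maps $\Phi^p_{t_i}\colon Y\to Y_i$ are uniformly Lipschitz, and they send $p$ to the base point. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly to a map
\[
L\colon Y\to\R^n,
\]
the \emph{logarithm} at $p$. We fix one such limit for each $p$. The description of angles in Section~\ref{ss:alex} gives $Lp=0$ and
\begin{equation}\label{eq:logangle}
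|Lx|=d(p,x),\qquad\angle(Lx,Ly)=\angle xpy\qquad\text{for }x,y\ne p.
\end{equation}
By Lemma~\ref{lem:contract}(i), $L$ is $e^{C\ell^2}$-Lipschitz on $\bar B_\ell(p)$. Moreover, $t^{-n}J_t\to s_h^{1-n}$ uniformly on $[0,D]$ as $t\to0$. So \eqref{eq:mcp} and (W1) give, for nonempty compact $A\subset Y$,
\begin{equation}\label{eq:logvol}
\vol(L(A))\ge\min_{x\in A}s_h(d(p,x))^{1-n}\cdot\nu(A).
\end{equation}

\begin{proposition}\label{prop:exp}
Let $p_0\in\Yreg$. For all sufficiently small $\delta>0$ and all $p\in\Yreg\cap B_\delta(p_0)$, the logarithm at $p$ restricts to a bi-Lipschitz homeomorphism from $B_\delta(p)$ onto $B_\delta(0)\subset\R^n$.
\end{proposition}

\begin{proof}
\textbf{1.} Define $\lambda>1$ by $\lambda^{-n-2}=1-2^{-n-1}$, and let $\eps$ be as in \eqref{eq:lower}. Take $\delta\le\eps/3$ so small that $e^{C(3\delta)^2}\le\lambda$ and $s_h^{n-1}\le\lambda$ on $[0,3\delta]$. Then $L$ is $\lambda$-Lipschitz on $B_{3\delta}(p)$. By \eqref{eq:logvol} and exhaustion, $\vol(L(A))\ge\lambda^{-1}\nu(A)$ for open $A\subset B_{3\delta}(p)$.

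Let $A$ be a disjoint union of $j$ open balls of radius $r\le\delta$ with centres in $B_{2\delta}(p)$. These centres lie in $B_\eps(p_0)$, so \eqref{eq:lower} gives
\begin{equation}\label{eq:fill}
\vol(L(A))\ge j\lambda^{-2}\omega_nr^n=j\,(1-2^{-n-1})\,\omega_n(\lambda r)^n.
\end{equation}

\smallskip
\textbf{2.} \emph{$L$ is bi-Lipschitz on $B_\delta(p)$.}
Let $x,y\in B_\delta(p)$ with $d(x,y)=2r>0$. Apply \eqref{eq:fill} to $A=B_r(x)\cup B_r(y)$ to get
\[
\vol\big(B_{\lambda r}(Lx)\cup B_{\lambda r}(Ly)\big)\ge(2-2^{-n})\,\omega_n(\lambda r)^n.
\]
Lemma~\ref{lem:twoballs} with $\eta=1/2$ gives $|Lx-Ly|\ge\lambda r\ge\frac12d(x,y)$.

\smallskip
\textbf{3.} \emph{$L$ maps $B_\delta(p)$ onto $B_\delta(0)$.}
By \eqref{eq:logangle} it suffices to show that $B_\delta(0)\subset L(Y)$. Suppose $w\in B_\delta(0)\setminus L(Y)$. Let $Lx$ be a point of the compact set $L(Y)$ nearest to $w$, and let $r=|w-Lx|$. Since $0\in L(Y)$, we have $0<r\le|w|<\delta$ and $d(p,x)=|Lx|<2\delta$.

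The open ball of radius $r/2$ around $\frac12(w+Lx)$ lies in $B_{\lambda r}(Lx)$. It also lies in $B_r(w)$, so it misses $L(Y)$. Hence
\[
\vol(L(B_r(x)))\le\big(1-(2\lambda)^{-n}\big)\,\omega_n(\lambda r)^n.
\]
Since $\lambda^{-n}>1/2$, this contradicts \eqref{eq:fill} with $j=1$.
\end{proof}

We call the inverse map $E\colon B_\delta(0)\to B_\delta(p)$ the \emph{exponential map} at $p$. Note that necessarily $\delta\le D$.

\begin{lemma}\label{lem:metric}
At almost every $v\in B_\delta(0)$ the metric differential of $E$ is the norm of an inner product $g$, and
\[
g(\partial_\rho,\partial_\rho)=1,\qquad g\ge g_\kappa,\qquad\sqrt{\det g}\le s_h(|v|)^{n-1}.
\]
\end{lemma}

\begin{proof}
Since $E$ is bi-Lipschitz, for almost every $v$ the metric differential $N_v$ is a norm and $E(v)$ is regular. Fix such a $v$, and apply Proposition~\ref{prop:tangent} at $E(v)$. The maps $u\mapsto E(v+t_iu)$ into the rescaled spaces are uniformly Lipschitz. By Theorem~\ref{thm:kirchheim} they subconverge to an isometric embedding of $(\R^n,N_v)$ into Euclidean space which fixes $0$. Euclidean midpoints are unique, so this embedding preserves averages of pairs of vectors. Thus $N_v$ satisfies the parallelogram law and comes from an inner product $g$.

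By \eqref{eq:logangle} we have $L(\Phi^p_t(x))=tLx$. So $E$ maps radial segments isometrically onto geodesics, and $g(\partial_\rho,\partial_\rho)=1$.

By \eqref{eq:logangle} and hinge comparison, $d(Ev,Ew)\ge d_\kappa(v,w)$ for all $v,w\in B_\delta(0)$. Hence $g\ge g_\kappa$.

Finally, for a closed ball $A\subset B_\delta(0)$, Theorem~\ref{thm:kirchheim} and \eqref{eq:logvol} give
\[
\int_A\sqrt{\det g}\,dv=m(E(A))\le\nu(E(A))\le\max_{v\in A}s_h(|v|)^{n-1}\cdot\vol(A).
\]
The bound on $\det g$ follows from the Lebesgue differentiation theorem.
\end{proof}

\section{MCP+CAT implies Alexandrov}\label{sec:alex}

We can now carry out the argument from the introduction.

\begin{theorem}\label{thm:local}
Let $Y$ be as in Lemma~\ref{lem:local}. Then $K\le(n-1)\kappa$, and $Y$ is an Alexandrov space of curvature $\ge K-(n-2)\kappa$.
\end{theorem}

\begin{proof}
Fix $k<K-(n-2)\kappa$ and $p_0\in\Yreg$. Choose $\delta<\pi_k/2$ as in Proposition~\ref{prop:exp}, and so small that
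\begin{equation}\label{eq:choice}
s_h^{n-1}\le s_\kappa^{n-2}\,s_k\quad\text{on }[0,\delta].
\end{equation}
This is possible by \eqref{eq:taylor}, because $(n-1)h=K>(n-2)\kappa+k$. Let $p\in\Yreg\cap B_\delta(p_0)$, and let $L$, $E$ and $g$ be as in Section~\ref{sec:exp}.

\smallskip
\textbf{1.} \emph{We have $K\le(n-1)\kappa$, and $g\le g_k$ almost everywhere.}
Let $v\ne0$ be a point where the conclusion of Lemma~\ref{lem:metric} holds, and let $\rho=|v|$. The quadratic form $g-g_\kappa$ is nonnegative and vanishes on $\partial_\rho$. By the Cauchy--Schwarz inequality $\partial_\rho$ lies in its kernel. Hence $\partial_\rho$ is $g$-orthogonal to $v^\perp$.

Let $a_1^2,\dots,a_{n-1}^2$, with $a_i>0$, be the eigenvalues of $g$ on $v^\perp$ with respect to the Euclidean inner product. By Lemma~\ref{lem:metric},
\[
a_i\ge s_\kappa(\rho),\qquad a_1\cdots a_{n-1}\le s_h(\rho)^{n-1}.
\]
In particular $s_\kappa(\rho)\le s_h(\rho)$ for arbitrarily small $\rho>0$. By \eqref{eq:taylor} this gives $h\le\kappa$, that is, $K\le(n-1)\kappa$. Using \eqref{eq:choice} we also get
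\[
a_i\le\frac{s_h(\rho)^{n-1}}{s_\kappa(\rho)^{n-2}}\le s_k(\rho),
\]
and so $g\le g_k$ at $v$.

\smallskip
\textbf{2.} \emph{We have $d(Ev,Ew)\le d_k(v,w)$ for all $v,w\in B_\delta(0)$.}
Fix $w$ and consider the Lipschitz function $f(v)=d(Ev,Ew)$. At almost every $v$ it is differentiable and satisfies
\[
df(u)^2\le g(u,u)\le g_k(u,u)\qquad\text{for all }u\in\R^n.
\]
Since $(B_\delta(0),g_k)$ is a convex ball in a smooth Riemannian manifold, $f$ is $1$-Lipschitz with respect to $d_k$. As $f(w)=0$, the claim follows.

\smallskip
\textbf{3.} \emph{Globalization.}
Let $p,x_1,x_2,x_3\in\Yreg\cap B_{\delta/2}(p_0)$ with $x_i\ne p$. Then $x_i\in B_\delta(p)$, and Step 2 gives $d(x_i,x_j)\le d_k(Lx_i,Lx_j)$. Since $|Lx_i|=d(p,x_i)$, this says that
\[
\tilde\angle_k x_ipx_j\le\angle(Lx_i,Lx_j).
\]
The three angles between three vectors in $\R^n$ add up to at most $2\pi$. So all quadruples in $\Yreg\cap B_{\delta/2}(p_0)$ satisfy $k$-comparison.

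By Proposition~\ref{prop:regular}, $\Yreg$ is a geodesic space with completion $Y$. Since $p_0\in\Yreg$ was arbitrary, Theorem~\ref{thm:petrunin} shows that $Y$ has curvature $\ge k$. Comparison angles depend continuously on $k$, so we may let $k\uparrow K-(n-2)\kappa$.
\end{proof}

Let $X$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:mcp}. It is complete and geodesic, and by Lemma~\ref{lem:local} each of its points has a neighbourhood to which Theorem~\ref{thm:local} applies. Hence $K\le(n-1)\kappa$, and a second application of Theorem~\ref{thm:petrunin} shows that $X$ is an Alexandrov space of curvature $\ge K-(n-2)\kappa$.

\section{Infinitesimal Hilbertianity}\label{sec:hilbert}

It remains to prove the last assertion of the two theorems. For a Lipschitz function $f$ on $X$ let
\[
\lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.
\]
The Cheeger energy of $f\in L^2(X,\Hn)$ is
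\[
\Ch(f)=\inf\Big\{\liminf_{i\to\infty}\frac12\int_X(\lip f_i)^2\,d\Hn\ :\ f_i\text{ Lipschitz},\ f_i\to f\text{ in }L^2\Big\}.
\]
The space is infinitesimally Hilbertian if $\Ch$ satisfies the parallelogram identity on $W^{1,2}(X)=\{\Ch<\infty\}$.

\begin{proposition}
Let $X$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:mcp}. Then $(X,d,\Hn)$ is infinitesimally Hilbertian.
\end{proposition}

\begin{proof}
By separability and Propositions~\ref{prop:regular} and~\ref{prop:exp}, almost all of $X$ is covered by countably many exponential charts $E$ whose images are open in $X$. Let $f$ be Lipschitz. By Rademacher's theorem and Lemma~\ref{lem:metric}, for almost every $v$ in such a chart, $\lip f(Ev)$ is the $g$-norm of the covector $d_v(f\circ E)$. The map $E$ takes null sets to null sets. So for Lipschitz $f_1,f_2$ we have, almost everywhere on $X$,
\[
\lip(f_1+f_2)^2+\lip(f_1-f_2)^2=2(\lip f_1)^2+2(\lip f_2)^2.
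\]
Integrating this along approximating sequences gives, for all $f_1,f_2\in W^{1,2}(X)$,
\[
\Ch(f_1+f_2)+\Ch(f_1-f_2)\le2\Ch(f_1)+2\Ch(f_2).
\]
Applying this to the pair $\frac12(f_1+f_2)$, $\frac12(f_1-f_2)$ gives the reverse inequality.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:mcp}.

\begin{thebibliography}{DGPS21}

\bibitem[BGP92]{BGP}
Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[DGPS21]{DGPS}
S.~Di~Marino, N.~Gigli, E.~Pasqualetto and E.~Soultanis, \emph{Infinitesimal Hilbertianity of locally $\mathrm{CAT}(\kappa)$-spaces}, J. Geom. Anal. \textbf{31} (2021), 7621--7685.

\bibitem[Fed69]{Fed}
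H.~Federer, \emph{Geometric measure theory}, Grundlehren Math. Wiss. 153, Springer, 1969.

\bibitem[FT26]{FT}
T.~Fujioka and K.~Tashiro, \emph{Busemann and MCP}, arXiv:2602.05740, 2026.

\bibitem[GMS15]{GMS}
N.~Gigli, A.~Mondino and G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1071--1129.

\bibitem[Han20]{Han}
B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, Adv. Math. \textbf{373} (2020), 107327.

\bibitem[Kir94]{Kir}
B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem[KK19]{KK19}
V.~Kapovitch and C.~Ketterer, \emph{Weakly noncollapsed RCD spaces with upper curvature bounds}, Anal. Geom. Metr. Spaces \textbf{7} (2019), 197--211.

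\bibitem[KK20]{KK}
V.~Kapovitch and C.~Ketterer, \emph{CD meets CAT}, J. Reine Angew. Math. \textbf{766} (2020), 1--44; arXiv:1712.02839.

\bibitem[KKK22]{KKK}
V.~Kapovitch, M.~Kell and C.~Ketterer, \emph{On the structure of RCD spaces with upper curvature bounds}, Math. Z. \textbf{301} (2022), 3469--3502.

\bibitem[Li15]{Li}
N.~Li, \emph{Lipschitz-volume rigidity in Alexandrov geometry}, Adv. Math. \textbf{275} (2015), 114--146.

\bibitem[LPQ26]{LPQ}
Z.~Li, E.~Pasqualetto and X.~Qian, \emph{Lipschitz volume rigidity for non-collapsed RCD spaces with boundary}, arXiv:2610.39493, 2026.

\bibitem[LW14]{LW}
N.~Li and F.~Wang, \emph{Lipschitz-volume rigidity on limit spaces with Ricci curvature bounded from below}, Differential Geom. Appl. \textbf{35} (2014), 50--55.

\bibitem[Oht07]{Ohta}
S.~Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. \textbf{82} (2007), 805--828.

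\bibitem[Pet16]{Pet}
A.~Petrunin, \emph{A globalization for non-complete but geodesic spaces}, Math. Ann. \textbf{366} (2016), 387--393; arXiv:1208.3155.

\bibitem[Stu06]{Sturm}
K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

\bibitem[Vil09]{Vil}
C.~Villani, \emph{Optimal transport. Old and new}, Grundlehren Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
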